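\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bC}{\mathbf C}
\newcommand{\M}{\mathbb M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Sharp well-posedness for compressible Euler with a rigid body]
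{Sharp well-posedness for a rigid body moving in a compressible inviscid fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-isentropic compressible Euler equations in a bounded domain of $\R^3$, coupled with Newton's laws for an immersed rigid body. Rousset and Su constructed local solutions for compatible data in $H^m$, where $m\ge3$ is an integer. We prove existence, uniqueness and continuous dependence in $H^\sigma$ for every real $\sigma>5/2$, and in the critical Besov space $B^{5/2}_{2,1}$. The threshold is optimal, since norm inflation occurs in $H^\sigma$ for $3/2<\sigma\le5/2$. We also show that a solution which stays in a compact part of the hyperbolic region can be continued as long as the gradients of the pressure and of the velocity belong to $L^1_tL^\infty_x$. No assumption on the motion of the body or on its distance to the wall is needed. The proof rests on an energy estimate which is linear in the highest norm, and on a smoothing of the data which respects the nonlinear and nonlocal compatibility conditions at the optimal rate.
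\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a rigid body which moves freely in a three dimensional compressible inviscid fluid. Starting from the existence theorem of Rousset and Su \cite{RS}, we determine the Sobolev threshold for the well-posedness of this system, and we identify quantities which control the lifespan of its solutions.

\subsection{Statement of the problem}

Let $\Omega\subset\R^3$ be a smooth bounded domain. The shape of the body is the closure $\Sc_0$ of a smooth bounded connected open set. It carries a positive bounded density, with center of mass at the origin, total mass $\mathfrak m$ and inertia matrix $J_0$. A position $q=(h,Q)\in\R^3\times SO(3)$ is \emph{admissible} if $\Sc(q)=h+Q\Sc_0$ is contained in $\Omega$. The fluid then fills $\F(q)=\Omega\setminus\Sc(q)$, whose outer unit normal is denoted by $n$. Along a motion we write $\Sc(t)$ and $\F(t)$. The velocities $l,\omega$ of the body are defined by $h'=l$ and $Q'x=\omega\times Qx$. The pressure $p$, the velocity $u$ and the entropy $s$ of the fluid are coupled to them as follows.
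\begin{itemize}
\item In the fluid domain $\F(t)$:
\begin{equation}\label{fluid}
(\partial_t+u\cdot\nabla)p+\rho c^2\dv u=0,\qquad
\rho(\partial_t+u\cdot\nabla)u+\nabla p=0,\qquad
(\partial_t+u\cdot\nabla)s=0 .
\end{equation}
\item Newton's laws:
\begin{equation}\label{newton}
\mathfrak m\,l'=\int_{\partial\Sc(t)}p\,n,\qquad
(QJ_0Q^\intercal\omega)'=\int_{\partial\Sc(t)}p\,(y-h)\times n .
\end{equation}
\item Impermeability:
\begin{equation}\label{bc}
u\cdot n=(l+\omega\times(y-h))\cdot n\ \text{ on }\partial\Sc(t),\qquad
u\cdot n=0\ \text{ on }\partial\Omega .
\end{equation}
\end{itemize}
The density $\rho$ and the sound speed $c$ are smooth positive functions of $(p,s)$ on an open set $\mathcal U\subset\R^2$, the hyperbolic region.

A \emph{state} is a tuple $\xi=(q,l,\omega,p,u,s)$ in which $q$ is admissible, $(p,u,s)$ is continuous on $\overline{\F(q)}$, and $(p,s)$ takes its values in $\mathcal U$. A \emph{classical solution} is a curve of states which solves \eqref{fluid}--\eqref{bc}, with $q$ of class $C^2$ and $(p,u,s)$ of class $C^1$ up to the boundary.

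In the whole space, \eqref{fluid} is well posed in $H^\sigma$ for $\sigma>5/2$ and in $B^{5/2}_{2,1}$, see \cite{Majda} and \cite[Chapter 4]{BCD}. One can go lower if the vorticity has additional regularity \cite{Wang}, while instantaneous shock formation occurs in $H^2$ \cite{ACY}. An impermeable wall is a characteristic boundary, and there the classical theory uses Sobolev spaces of integer order. We refer to Schochet \cite{Schochet} for existence, to Beir\~ao da Veiga \cite{BdV} for continuous dependence, and to Secchi \cite{Secchi} for a wall with prescribed motion. Fractional regularity for linear hyperbolic boundary value problems is studied by Audiard \cite{Audiard}. For compressible fluids with a free boundary, Hadamard well-posedness in fractional spaces was obtained by Ifrim and Tataru \cite{IT} for a gas in a physical vacuum, and by T.~Luo and R.~Zhang \cite{LZ} for a liquid with velocity in $H^\sigma$, $\sigma>3$.

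Classical solutions for a body in an incompressible perfect fluid are studied for instance in \cite{HST,GST}. For a body in a compressible inviscid fluid, Feireisl and M\'acha \cite{FM} built weak solutions by convex integration. Rousset and Su \cite{RS} proved local existence and uniqueness for \eqref{fluid}--\eqref{bc} with compatible data in $H^m$, $m\ge3$ an integer. Their theorem does not address continuous dependence or continuation. Later works concern weak-strong uniqueness \cite{LW} and the low Mach number and inviscid limit of the viscous system \cite{BNR}.

\subsection{Main results}

Throughout the paper, $E=B^\sigma_{2,r}$ is one of the spaces
\begin{equation}\label{spaces}
E=H^\sigma\quad(\sigma>5/2,\ r=2),\qquad\text{or}\qquad E=B^{5/2}_{2,1}\quad(\sigma=5/2,\ r=1).
\end{equation}
The phase space $\bE$ consists of the states with $(p,u,s)\in E(\F(q))$ which satisfy the compatibility conditions of all orders $k<\sigma-1/2$. If $\sigma-1/2$ is an integer, the condition of that order is also imposed, in an integral form of Lions--Magenes type. Definition \ref{phase} gives the details, including the topology and the bounded sets of $\bE$. We write $\bH^\sigma$ when $E=H^\sigma$. For an integer $m\geq 3$, $\bH^m$ is exactly the class of data of \cite{RS}.

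\begin{thm}\label{main}
Let $E$ be as in \eqref{spaces} and let $\xi_0\in\bE$.
\begin{enumerate}
\item[(i)] The system \eqref{fluid}--\eqref{bc} has a unique maximal classical solution $\xi$ with $\xi(0)=\xi_0$. It is defined on an interval $[0,T^*)$ and belongs to $C([0,T^*);\bE)$. The time $T^*$ has a positive lower bound on each bounded subset of $\bE$.

Moreover, $(l,\omega)$ is of class $C^k$ for all integers $k<\sigma+1/2$. In the variables of Section \ref{sec:fixed}, the fluid unknowns are $C^k$ in time with values in $H^{\sigma-k}$ for all integers $k\le\sigma$.
\item[(ii)] Let $\xi_0^{(i)}\to\xi_0$ in $\bE$ and let $T<T^*$. For large $i$ the corresponding solutions exist on $[0,T]$, and they converge to $\xi$ in $C([0,T];\bE)$.
\item[(iii)] For $t<T^*$,
\begin{equation}\label{gap}
\dist(\Sc(t),\partial\Omega)\ge\dist(\Sc(0),\partial\Omega)\,
\exp\Big(-\int_0^t\|\nabla u\|_{L^\infty}\Big).
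\end{equation}
If $T^*<\infty$, then either $(p,s)$ leaves every compact subset of $\mathcal U$, or
\begin{equation}\label{blow}
\int_0^{T^*}\big(\|\nabla p\|_{L^\infty(\F(t))}+\|\nabla u\|_{L^\infty(\F(t))}\big)\,dt=\infty .
\end{equation}
\end{enumerate}
\end{thm}

The next result shows that the exponent $5/2$ cannot be lowered, and that $B^{5/2}_{2,1}$ cannot be replaced by $H^{5/2}$.

\begin{thm}\label{ill}
Let $3/2<\sigma\le5/2$, let $q_0$ be admissible and let $(p_\circ,s_\circ)\in\mathcal U$. For every $\delta>0$ there is $u_0\in C_c^\infty(\F(q_0))$ with $\|u_0\|_{H^\sigma}\le\delta$ such that the solution issued from $(q_0,0,0,p_\circ,u_0,s_\circ)$ satisfies $\|u(t)\|_{H^\sigma}\ge1/\delta$ at some time $t\le\delta$ with $t<T^*$.
\end{thm}

\begin{rmk}
For an ideal gas, $\mathcal U=(0,\infty)\times\R$ and $\rho c^2=\gamma p$. Then $s$ is transported and $(\partial_t+u\cdot\nabla)\log p=-\gamma\dv u$. Hence $T^*<\infty$ always implies \eqref{blow}. For any pressure law, $T^*$ is the lifespan of the $C^1$ solution, so it does not depend on the space $E$ in which the data are measured.
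\end{rmk}

We use the theorem of \cite{RS}, recalled as Theorem \ref{RSthm}, only to produce $H^m$ solutions on some unspecified time interval. Rough solutions are obtained as their limits by the method of Bona and Smith \cite{BS}, in the form based on Tao's frequency envelopes which is developed in \cite{IT,ABITZ}. Two ingredients have to be supplied.

The first is an $H^m$ estimate which is linear in the $H^m$ norm, with a growth rate linear in the Lipschitz norm. The estimates of \cite{RS} are nonlinear in the highest norm. We keep from \cite{Schochet,RS} the splitting into conormal derivatives, transported quantities and normal derivatives, and from \cite{RS} the cancellation of the work of the pressure. The difficulty is that the time derivatives of $(l,\omega)$ enter the commutators, and they are nonlinear, nonlocal functionals of the fluid state. We write them as sums of products of volume integrals. They then obey the same Gagliardo--Nirenberg count as derivatives of the fluid unknowns.

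The second is a smoothing of the data. A mollification destroys the compatibility conditions. We restore them one after the other, as Rauch and Massey \cite{RM} do for linear problems; see also \cite{Schochet,RS}. These works prove density, whereas we need the optimal rate at each dyadic scale, with summable constants. A regularization with the same purpose is built in \cite{LZ} for the free boundary problem.

Theorem \ref{ill} is an interior phenomenon. We deduce it, through a low Mach number limit, from the norm inflation for incompressible fluids due to Bourgain and Li \cite{BL}, Kim and Jeong \cite{KJ}, and X.~Luo \cite{Luo}.

\subsection{Organization of the paper}

Section \ref{sec:fixed} fixes the domain and defines the phase space. The data are smoothed in Section \ref{sec:reg}, and the energy estimates are proved in Section \ref{sec:est}. Sections \ref{sec:proof} and \ref{sec:ill} contain the proofs of the two theorems. The calculus inequalities are collected in Appendix \ref{app}.

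\subsection{Notations}

Function spaces on a smooth bounded open set $\F$ are defined by restriction, and $\Ext$ is an extension operator which is bounded on all the spaces we use. We write $\Delta_j$ and $S_j$ for the Littlewood--Paley blocks and low frequency cut-offs. The spaces $C^0$, $C^{1/2}$, $C^1$ are taken on $\overline\F$. In both cases of \eqref{spaces} we have $E\subset H^\sigma\cap C^1$. We set
\[
X^m_T=\bigcap_{k=0}^mC^k([0,T];H^{m-k}(\F)).
\]

\section{Formulation in a fixed domain}\label{sec:fixed}

Fix an admissible position $q_*$. After rotating $\Sc_0$ and translating $\Omega$, we may assume that $q_*=(0,I)$. Put $\F=\F(q_*)$ and $\Gamma=\partial\F$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\Sc_0$, and set
\[
\phi_q(x)=x+\chi(x)(h+Qx-x),\qquad G=D\phi_q,\qquad M=G^\intercal G .
\]
Let $\mathcal N$ be a neighborhood of $q_*$, identified with an open ball of $\R^6$, on which $|G-I|\le1/2$. For $q\in\mathcal N$, $\phi_q$ is a diffeomorphism from $\overline\F$ onto $\overline{\F(q)}$, and $M=I$ near $\Gamma$. The new unknowns are
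\[
U=(p\circ\phi_q,\ G^{-1}u\circ\phi_q,\ s\circ\phi_q),\qquad
\Theta=(\bar l,\bar\omega)=(Q^\intercal l,Q^\intercal\omega),\qquad z=(q,\Theta).
\]
We call this the \emph{chart} centered at $q_*$. It is a variant of the change of variables of \cite{RS} which depends only on the current position of the body. In a chart we write $\xi=(z,U)$, and we denote the components of $U$ again by $(p,u,s)$. The states form the open subset
\[
\bC=(\mathcal N\times\R^6)\times C(\overline\F;\mathcal V),\qquad
\mathcal V=\{(p,u,s):(p,s)\in\mathcal U\},
\]
of $\R^{12}\times C^0$.

Let $d\in C^\infty(\overline\F)$ be equal to the distance to $\Gamma$ near $\Gamma$, with $0<d<1$ in $\F$. Put $\nu=-\nabla d$ and $\partial_\nu=\nu\cdot\nabla$, so that $\nu=n$ on $\Gamma$. Let $K\in C^\infty(\overline\F;\R^6)$ be equal to $(\nu,x\times\nu)$ near $\partial\Sc_0$ and to $0$ near $\partial\Omega$. Finally, set
\[
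a=\frac1{\rho c^2},\qquad w=u-\chi G^{-1}Q(\bar l+\bar\omega\times x),\qquad D_t=\partial_t+w\cdot\nabla .
\]
By the chain rule, \eqref{fluid}--\eqref{bc} become
\begin{gather}
aD_tp+\dv u=F_p,\qquad \rho MD_tu+\nabla p=F_u,\qquad D_ts=0\qquad\text{in }\F,\label{F}\\
h'=Q\bar l,\qquad Q'x=Q(\bar\omega\times x),\qquad
\M\Theta'=\mathcal R(\Theta)+\int_\Gamma pK,\label{S}\\
u\cdot n=\Theta\cdot K\qquad\text{on }\Gamma.\label{B}
\end{gather}
Here $\M=\diag(\mathfrak mI,J_0)$ and $\mathcal R(\Theta)=(\mathfrak m\,\bar l\times\bar\omega,(J_0\bar\omega)\times\bar\omega)$. The terms $F_p=-u\cdot\nabla\log\det G$ and $F_u=-\rho G^\intercal(D_tG)u$ are smooth functions of $(x,z,U)$, because $G$ depends only on $(x,q)$ and $q'$ is a function of $z$. Condition \eqref{B} says that $w\cdot n=0$ on $\Gamma$.

We abbreviate \eqref{F} as $LU=F(x,z,U)$. Here $L=A^0\partial_t+\sum_jA^j\partial_j$ has symmetric coefficients, which are smooth functions of $(x,z,U)$, and $A^0=\diag(a,\rho M,1)$. Along a classical solution, every $W=(W_p,W_u,W_s)\in X^1_T$ satisfies
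\begin{equation}\label{energy}
\frac d{dt}\int_\F A^0W\cdot W+2\int_\Gamma W_p\,W_u\cdot n
=\int_\F\Big(2LW+\Big(\partial_tA^0+\sum_j\partial_jA^j\Big)W\Big)\cdot W .
\end{equation}

The following classes describe the result of differentiating the system.

\begin{definition}
A \emph{local monomial} is an expression
\[
f(x,z,U)\,\partial_x^{\alpha_1}U^{i_1}\cdots\partial_x^{\alpha_N}U^{i_N},\qquad N\ge0,\quad|\alpha_1|,\dots,|\alpha_N|\ge1,
\]
where the $U^i$ are the components of $U$ and $f$ is smooth on $\overline\F\times\mathcal N\times\R^6\times\mathcal V$. A \emph{monomial} is the product of a local monomial and of finitely many integrals over $\F$ of local monomials. Its \emph{weight} is the sum of all the $|\alpha_i|$ which occur, inside or outside the integrals, and its \emph{order} is their maximum. Both are $0$ if no derivative occurs. We denote by $\Pc(k,i)$ the set of finite sums of monomials of weight at most $k$ and order at most $i$, and we use the same notation for vectors and matrices.
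\end{definition}

Since $\int_\Gamma pK_i=\int_\F\dv(pK_i\nu)$, the system expresses both $\partial_tU$ and $z'$ as elements of $\Pc(1,1)$. We use these expressions and the chain rule to let $\partial_t$ act on monomials. Then
\begin{equation}\label{count}
\partial_{t,x}\Pc(k,i)\subset\Pc(k+1,i+1),\qquad
\Pc(k,i)\,\Pc(k',i')\subset\Pc(k+k',\max(i,i')).
\end{equation}
In particular, the functions of the state
\[
\mathcal I_k=\partial_t^kU,\qquad\zeta_k=\partial_t^kz,\qquad b_k=\partial_t^k(u\cdot\nu-\Theta\cdot K)
\]
belong to $\Pc(k,k)$. If $U\in E$ and $k\le\sigma$, then $b_k\in H^{\sigma-k}$ by Proposition \ref{lip}.

For $f\in L^2(\F)$ we put
\[
[f]_r=\Big\|\big(2^{j/2}\|f\|_{L^2(\{d<2^{-j}\})}\big)_{j\ge0}\Big\|_{\ell^r}.
\]
For $r=2$ this is equivalent to $\|d^{-1/2}f\|_{L^2}$, the weighted norm in the Lions--Magenes space $H^{1/2}_{00}$. We write $\kappa=\sigma-1/2$. \emph{Every term or statement which involves $b_\kappa$ is to be omitted when $\kappa$ is not an integer.}

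\begin{definition}[Phase space]\label{phase}
A state $\xi=(z,U)$ belongs to $\bE$ if $U\in E$, if $b_k(\xi)=0$ on $\Gamma$ for all integers $0\le k<\kappa$, and if $[b_\kappa(\xi)]_r<\infty$. In a chart, the topology of $\bE$ is defined by
\[
\dist_\bE(\xi,\tilde\xi)=|z-\tilde z|+\|U-\tilde U\|_E+[b_\kappa(\xi)-b_\kappa(\tilde\xi)]_r .
\]
A subset of $\bE$ is \emph{bounded} if, in some chart, $z$ and the values of $U$ stay in compact subsets of $\mathcal N\times\R^6$ and $\mathcal V$, and $\|U\|_E+[b_\kappa]_r$ stays bounded.
\end{definition}

The set $\bE$ and its topology do not depend on the chart. Indeed, a change of chart acts on $U$ by composition with, and multiplication by, smooth maps which depend smoothly on $q$. This action is jointly continuous in $q$ and $U\in E$, since $r<\infty$. Moreover, near $\Gamma$ every chart uses either the frame of the body or the fixed frame, so the functions $b_k$ of two charts agree there up to a fixed isometry.

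Given an integer $m\ge3$, we call a solution \emph{regular} if $U\in X^m_T$ and $z\in C^m$. We use the following result.

\begin{thm}[{\cite[Theorem 1.1]{RS}}]\label{RSthm}
Let $m\ge3$ be an integer. Every state in $\bH^m$ is the initial value of a regular solution on some interval $[0,T]$, $T>0$.
\end{thm}

The change of variables in \cite{RS} agrees with ours near $\Gamma$, so the compatibility conditions are the same. Elsewhere it differs from ours by diffeomorphisms which are smooth in $x$ and $C^{m+1}$ in $t$, and these preserve $X^m_T$.

\section{Compatible approximation of the data}\label{sec:reg}

In this section and in Section \ref{sec:proof} we take
\[
m=\lfloor\sigma\rfloor+1\ge3,\qquad
\|f\|_{(j)}=2^{j\sigma}\|f\|_{L^2}+2^{j(\sigma-m)}\|f\|_{H^m}.
\]
The properties of these norms are listed in Proposition \ref{dyadic}.

Let $\Bc\subset\bE$ be bounded. An \emph{envelope} assigns to each $\xi\in\Bc$ a nonnegative sequence $(\eta_j)_{j\ge0}$, in such a way that $\|\eta\|_{\ell^r}$ is bounded on $\Bc$, and $\|(\eta_i)_{i\ge j}\|_{\ell^r}\to0$ as $j\to\infty$ uniformly on each compact subset of $\Bc$. Envelopes are stable under sums, constant multiples, shifts and convolution with a fixed nonnegative summable sequence. They include the sequences $2^{-\delta j}$, $\delta>0$. The envelope $\eta$ may change from one line to the next.

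\begin{prop}\label{reg}
There are $j_0$ and an envelope $\eta$ with the following property. For every $(z,U)\in\Bc$ there are states $(z,U_j)\in\bH^m$, $j\ge j_0$, such that
\begin{equation}\label{regest}
U_j\to U\ \text{ in }L^2,\qquad
\|U_{j+1}-U_j\|_{(j)}+2^{j(\sigma-m)}(1+\|U_j\|_{H^m})\le\eta_j .
\end{equation}
The $U_j$ are bounded in $E$ and take their values in a compact subset of $\mathcal V$, uniformly on $\Bc$.
\end{prop}

We first show that the coupling with the body does not affect the triangular structure of the compatibility conditions. Set
\[
e_k=(0,\nu,0),\quad\lambda_k=c^k\quad\text{for even }k,\qquad\qquad
e_k=(1,0,0),\quad\lambda_k=-c^{k-1}/\rho\quad\text{for odd }k .
\]

\begin{lem}\label{triangle}
Let $0\le k\le m-1$, and let $\xi=(z,U)$ and $\tilde\xi=(z,U+\psi e_k)$ be states with $U,\psi\in H^m$. If $k\ge1$, assume that $b_0(\xi)=0$ and $\partial_\nu^i\psi=0$ on $\Gamma$ for $i<k$. Then, on $\Gamma$,
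\[
b_i(\tilde\xi)=b_i(\xi)\quad(i<k),\qquad b_k(\tilde\xi)=b_k(\xi)+\lambda_k(U)\,\partial_\nu^k\psi .
\]
\end{lem}

\begin{proof}
The case $k=0$ is immediate, so let $k\ge1$. For $\theta\in\R^3$ put $\mathcal A(\theta)=(A^0)^{-1}\sum_j\theta_jA^j$, and write $(-\mathcal A(\theta))^i=\sum_{|\alpha|=i}C_\alpha\theta^\alpha$. By induction on $i\geq 1$, the difference
\[
\mathcal I_i-\sum_{|\alpha|=i}C_\alpha(x,z,U)\,\partial_x^\alpha U
\]
is a function of $x$, of $\zeta_0,\dots,\zeta_{i-1}$, and of the derivatives of $U$ at $x$ of order less than $i$. By \eqref{S}, $\zeta_i$ is a function of $\zeta_0,\dots,\zeta_{i-1}$ and of the trace of $\mathcal I_{i-1}$ on $\Gamma$.

On $\Gamma$, the derivatives of $\psi e_k$ of order less than $k$ vanish, and $\partial_x^\alpha(\psi e_k)=n^\alpha(\partial_\nu^k\psi)e_k$ for $|\alpha|=k$. Inductively, the two states therefore have the same traces of $\mathcal I_i$ for $i<k$ and the same $\zeta_i$ for $i\le k$, and
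\[
\mathcal I_k(\tilde\xi)-\mathcal I_k(\xi)=(\partial_\nu^k\psi)\,(-\mathcal A(n))^ke_k\quad\text{on }\Gamma .
\]
Since $w\cdot n=0$ and $M=I$ on $\Gamma$, we have $\mathcal A(n)W=(\rho c^2\,W_u\cdot n,\ \rho^{-1}W_p\,n,\ 0)$. Hence the velocity component of $(-\mathcal A(n))^ke_k$ is $\lambda_kn$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
By Proposition \ref{dyadic}, any sequence which satisfies \eqref{regest} is bounded in $E$, converges to $U$ in $E$, and obeys $\|U_j-U\|_{C^0}\le C2^{-j}$. The last assertion of the proposition thus follows from \eqref{regest}, after increasing $j_0$.

\textbf{Step 1.} \emph{A first approximation.} The sequence $U_j=(S_j\Ext U)|_\F$ satisfies \eqref{regest}. For $\eta_j$ one can take a constant multiple of
\[
2^{j(\sigma-m)}+\sum_i2^{-(m-\sigma)|i-j|}\,2^{i\sigma}\|\Delta_i\Ext U\|_{L^2}.
\]
Now let $0\le k\le m-1$, and suppose that a sequence $U_j$ satisfies \eqref{regest} and $b_i(z,U_j)=0$ on $\Gamma$ for $i<k$. We modify it so that \eqref{regest} still holds and $b_i=0$ on $\Gamma$ for $i\le k$. After $m$ such modifications the proof is complete.

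\textbf{Step 2.} \emph{Size of the defect.} Let $f_j=b_k(z,U_j)$ and $f=b_k(z,U)$. Since $k\le\sigma$, Proposition \ref{lip} shows that $f_j\to f$ in $H^{\sigma-k}$. Together with \eqref{count} and \eqref{P1}, it also gives
\begin{equation}\label{fj}
\|f_{j+1}-f_j\|_{L^2}\le C\|U_{j+1}-U_j\|_{H^k}\le2^{j(k-\sigma)}\eta_j,\qquad
\|f_j\|_{H^{m-k}}\le2^{j(m-\sigma)}\eta_j .
\end{equation}
By interpolation, $\|f_{j+1}-f_j\|_{H^1}\le2^{j(k+1-\sigma)}\eta_j$. The trace inequality $\|g\|_{L^2(\Gamma)}^2\le C\|g\|_{L^2}\|g\|_{H^1}$ then yields
\begin{equation}\label{tracediff}
\|f_{j+1}-f_j\|_{L^2(\Gamma)}\le2^{j(k-\kappa)}\eta_j .
\end{equation}
We claim that
\begin{equation}\label{defect}
\|f_j\|_{L^2(\Gamma)}\le2^{j(k-\kappa)}\eta_j .
\end{equation}
If $k<\kappa$, the traces of $f_j$ converge to the trace of $f$, which is zero, and we sum \eqref{tracediff} from $j$ to $\infty$. If $k>\kappa$, we sum \eqref{tracediff} from $j_0$ to $j-1$ and use $\|f_{j_0}\|_{L^2(\Gamma)}\le C$. In both cases the sum is controlled by the convolution of $\eta$ with $2^{-|k-\kappa||j|}$.

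If $k=\kappa$, then $m-k=1$, and \eqref{fj} gives $2^{j/2}\|f_j-f\|_{L^2}+2^{-j/2}\|f_j\|_{H^1}\le\eta_j$. Averaging along normal segments of length $2^{-j}$, we find
\[
\|f_j\|_{L^2(\Gamma)}\le C2^{j/2}\|f_j\|_{L^2(\{d<2^{-j}\})}+C2^{-j/2}\|f_j\|_{H^1}
\le\eta_j+C2^{j/2}\|f\|_{L^2(\{d<2^{-j}\})}.
\]
The last term is an envelope by Definition \ref{phase}. This proves \eqref{defect}.

\textbf{Step 3.} \emph{Correction.} Let $g_j$ be the trace of $-f_j/\lambda_k(U_j)$. It satisfies \eqref{defect}. Since $b_k/\lambda_k\in\Pc(k,k)$, we also get from \eqref{P1} that $\|g_j\|_{H^{m-k-1/2}(\Gamma)}\le2^{j(m-\sigma)}\eta_j$. Proposition \ref{lift} provides $\psi_j\in H^m$ with $\partial_\nu^i\psi_j=0$ for $i<k$ and $\partial_\nu^k\psi_j=g_j$ on $\Gamma$, and with
\[
\|\psi_j\|_{(j)}\le C2^{j(\kappa-k)}\|g_j\|_{L^2(\Gamma)}+C2^{j(\sigma-m)}\|g_j\|_{H^{m-k-1/2}(\Gamma)}\le\eta_j .
\]
Hence $U_j+\psi_je_k$ satisfies \eqref{regest}, and it defines a state once $j_0$ is increased. By Lemma \ref{triangle}, this state satisfies $b_i=0$ on $\Gamma$ for $i\le k$.
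\end{proof}

\section{Uniform estimates}\label{sec:est}

In this section $m\ge3$ is any integer and $\Kc$ is a compact subset of $\bC$. Constants depend only on $m$, on $\Kc$ and on the chart. For a solution we set
\[
B(t)=1+\|\nabla U(t)\|_{L^\infty},\qquad\Hc(t)=1+\|U(t)\|_{H^m}.
\]

\begin{prop}\label{tame}
Every regular solution with values in $\Kc$ satisfies
\begin{equation}\label{Hm}
\Hc(t)\le C\,\Hc(0)\exp\Big(C\int_0^tB\Big).
\end{equation}
Any two classical solutions $\xi,\tilde\xi$ with values in $\Kc$ satisfy
\begin{equation}\label{L2}
\|\xi(t)-\tilde\xi(t)\|_{\R^{12}\times L^2}\le C\,\|\xi(0)-\tilde\xi(0)\|_{\R^{12}\times L^2}\exp\Big(C\int_0^t(B+\tilde B)\Big).
\end{equation}
\end{prop}

We use the vector fields
\[
Z_0=\partial_t,\qquad Z_j=\partial_j-\nu_j\partial_\nu\quad(j=1,2,3),\qquad Z_4=d\,\partial_\nu,
\]
which are tangent to $\R\times\Gamma$. A product of $|I|$ of them is denoted by $Z^I$. With $Y=(\curl(Mu),\nabla s)$, we define
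\[
\Ec_{co}=\sum_{1\le|I|\le m}\int_\F A^0Z^IU\cdot Z^IU+\sum_{k=1}^m\M\Theta^{(k)}\cdot\Theta^{(k)},\qquad
\Ec_{tr}=\sum_{|\beta|\le m-1}\|\partial_{t,x}^\beta Y\|_{L^2}^2 .
\]
The next three lemmas concern a regular solution on $[0,T]$ with values in $\Kc$. Along such a solution, the elements of $\Pc(m+1,m)$ are continuous in time with values in $L^2$, by Proposition \ref{moser}. The first derivatives of the coefficients of $L$ are continuous and bounded by $CB$.

\subsection{Conormal estimate}

\begin{lem}\label{conormal}
We have $\Ec_{co}(t)\le\Ec_{co}(0)+C\int_0^tB\Hc^2$.
\end{lem}

\begin{proof}
Let $|I|=k\in\{1,\dots,m\}$. Since $\partial_t$ commutes with the other fields, we can write $Z^I=ZZ^{I'}$, where either $Z$ is a spatial field or $Z^I=\partial_t^k$. Put $W=Z^{I'}U\in X^1_T$. By \eqref{count},
\[
LW=Z^{I'}F+[L,Z^{I'}]U\in\Pc(m,m-1),
\]
so that $LW\in X^1_T$. The function $ZW$ need not have a trace. We therefore use the difference quotients $\delta_\tau W=(W\circ e^{\tau Z}-W)/\tau$ along the flow of $Z$. If $Z=\partial_t$, we work on $[0,T']$ with $T'<T$ and let $T'\to T$ at the end. Since $L$ has $C^1$ coefficients, as $\tau\to0^+$ we have, in $L^2$ and uniformly in time,
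\[
\delta_\tau W\to Z^IU,\qquad L\delta_\tau W\to Z(LW)+[L,Z]W\in\Pc(m+1,m).
\]
We apply \eqref{energy} to $\delta_\tau W$. By \eqref{P1} and \eqref{P2}, the limit of the right-hand side is at most $CB\Hc^2$. It remains to treat the boundary term.

Suppose that $Z$ is spatial. Applying $Z^{I'}$ to \eqref{B} gives $W_u\cdot n=g$ on $\Gamma$, where
\[
g=Z^{I'}(\Theta\cdot K)+\nu\cdot Z^{I'}u-Z^{I'}(\nu\cdot u).
\]
The first term is a derivative of $\Theta$ of order at most $m-1$, multiplied by a smooth function of $x$. The remaining commutator has weight at most $m-2$. Hence $\|g\|_{H^2}\le C\Hc$ by \eqref{P1}. On $\Gamma$ we have
\[
\delta_\tau W_u\cdot n=\delta_\tau g-(W_u\circ e^{\tau Z})\cdot\delta_\tau n .
\]
For $\theta=\pm1/2$, the operators $\delta_\tau$ are uniformly bounded from $H^{\theta+1}(\Gamma)$ to $H^\theta(\Gamma)$. Therefore
\[
\Big|\int_\Gamma\delta_\tau W_p\,\delta_\tau W_u\cdot n\Big|
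\le C\|W_p\|_{H^{1/2}(\Gamma)}\big(\|g\|_{H^{3/2}(\Gamma)}+\|W_u\|_{H^{1/2}(\Gamma)}\big)\le C\Hc^2 .
\]

Suppose now that $Z^I=\partial_t^k$, and let $\vartheta=\Theta^{(k-1)}$. Then $W_u\cdot n=\vartheta\cdot K$ on $\Gamma$, and $\M\vartheta'=\partial_t^{k-1}\mathcal R(\Theta)+\int_\Gamma W_pK$. It follows that
\[
2\int_\Gamma\delta_\tau W_p\,\delta_\tau W_u\cdot n
=\frac d{dt}\big(\M\delta_\tau\vartheta\cdot\delta_\tau\vartheta\big)
-2\,\delta_\tau\vartheta\cdot\delta_\tau\partial_t^{k-1}\mathcal R(\Theta).
\]
The first term on the right produces the contribution of the body to $\Ec_{co}$. The second converges to $-2\Theta^{(k)}\cdot\partial_t^k\mathcal R(\Theta)$. Both factors belong to $\Pc(m,m)$ and are independent of $x$, so this limit is bounded by $C\Hc^2$. We integrate in time, let $\tau\to0$, and sum over $I$.
\end{proof}

\subsection{Estimate of the vorticity and of the entropy}

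\begin{lem}\label{transport}
We have $\Ec_{tr}(t)\le\Ec_{tr}(0)+C\int_0^tB\Hc^2$.
\end{lem}

\begin{proof}
By \eqref{F}, $D_t(Mu)+\rho^{-1}\nabla p$ is a smooth function of $(x,z,U)$. We take the curl of this relation and the gradient of $D_ts=0$. Since $\curl(\rho^{-1}\nabla p)=\nabla\rho^{-1}\times\nabla p$, we obtain $D_tY\in\Pc(2,1)$. Let $f=\partial_{t,x}^\beta Y$ with $|\beta|\le m-1$. By \eqref{count}, the distribution $D_tf$ is given by an element of $\Pc(m+1,m)$.

The field $w$ is $C^1$ and tangent to $\Gamma$, so its flow $X$ consists of $C^1$ diffeomorphisms of $\overline\F$. As $f$ and $D_tf$ belong to $C([0,T];L^2)$, we have $\partial_t(f\circ X)=(D_tf)\circ X$. Changing variables gives
\[
\frac d{dt}\|f\|_{L^2}^2=\int_\F\big(2f\cdot D_tf+|f|^2\dv w\big)\le CB\Hc^2,
\]
by \eqref{P1} and \eqref{P2}.
\end{proof}

\subsection{Recovery of the normal derivatives}

It is essential that $B$ does not appear in the next lemma.

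\begin{lem}\label{normal}
We have $C^{-1}\Hc^2\le1+\Ec_{co}+\Ec_{tr}\le C\Hc^2$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{P1}. For the lower bound, note that the functions $w_\nu=w\cdot\nu$ associated with the states of $\Kc$ are equicontinuous. Along the solution they vanish on $\Gamma$. Hence there is $\delta>0$, depending only on $\Kc$, such that $|w_\nu|\le c/2$, $|\nu|=1$ and $M=I$ on $\{d<\delta\}$.

In this layer we insert $\partial_j=Z_j+\nu_j\partial_\nu$ in \eqref{F} and in the definition of $Y$. This expresses
\[
aw_\nu\partial_\nu p+\nu\cdot\partial_\nu u,\qquad
\partial_\nu p+\rho w_\nu\,\nu\cdot\partial_\nu u,\qquad
\nu\times\partial_\nu u,\qquad\partial_\nu s
\]
as affine functions of the $Z_iU$ and of $Y$. The first two expressions form a system for $(\partial_\nu p,\nu\cdot\partial_\nu u)$ whose determinant is $w_\nu^2/c^2-1\le-3/4$. We can thus solve for $\partial_\nu U$. On $\{d>\delta/2\}$ we simply have $\partial_\nu=d^{-1}Z_4$. Using cut-offs in $d$ and in $w_\nu/c$, we obtain on all of $\F$
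\begin{equation}\label{solve}
\partial_jU=\sum_{i=0}^4\Phi_{ji}Z_iU+\Phi_j'Y+\Phi_j'',\qquad j=1,2,3,
\end{equation}
with coefficients in $\Pc(0,0)$ which depend only on $\Kc$.

Let $|\alpha|+|I|=m$. We claim that, modulo $\Pc(m,m-1)$, the function $\partial_x^\alpha Z^IU$ is a combination with coefficients in $\Pc(0,0)$ of the $Z^{I'}U$, $|I'|=m$, and of the $\partial_{t,x}^\beta Y$, $|\beta|\le m-1$. This is clear for $\alpha=0$. If $\partial_x^\alpha=\partial_x^{\alpha'}\partial_j$, then \eqref{solve} and \eqref{count} give, modulo $\Pc(m,m-1)$,
\[
\partial_x^\alpha Z^IU\equiv\partial_x^{\alpha'}Z^I\partial_jU
\equiv\sum_i\Phi_{ji}\,\partial_x^{\alpha'}Z^IZ_iU+\Phi_j'\,\partial_x^{\alpha'}Z^IY .
\]
The claim follows by induction on $|\alpha|$. The derivatives of $U$ of order less than $m$ also belong to $\Pc(m,m-1)$. Thus \eqref{P3} yields
$\Hc\le C(\Ec_{co}+\Ec_{tr})^{1/2}+\frac12\Hc+C$.
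\end{proof}

\subsection{Proof of Proposition \ref{tame}}

The three lemmas give $\Hc(t)^2\le C\Hc(0)^2+C\int_0^tB\Hc^2$, and \eqref{Hm} follows from Gr\"onwall's lemma.

For \eqref{L2}, put $W=U-\tilde U$ and $\vartheta=\Theta-\tilde\Theta$. Since $|\partial_t\tilde U|\le C\tilde B$, subtracting the two systems gives $\|LW\|_{L^2}\le C\tilde B(|z-\tilde z|+\|W\|_{L^2})$. By \eqref{S} and \eqref{B},
\[
2\int_\Gamma W_p\,W_u\cdot n=\frac d{dt}(\M\vartheta\cdot\vartheta)-2\vartheta\cdot\big(\mathcal R(\Theta)-\mathcal R(\tilde\Theta)\big),
\qquad|q'-\tilde q'|\le C|z-\tilde z| .
\]
By \eqref{energy}, the quantity $y=\int_\F A^0W\cdot W+\M\vartheta\cdot\vartheta+|q-\tilde q|^2$ therefore satisfies $y'\le C(B+\tilde B)y$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Uniqueness of classical solutions follows from \eqref{L2}. The system is invariant under $(t,u,l,\omega)\mapsto(-t,-u,-l,-\omega)$, which changes each $b_k$ at most by a sign. Hence uniqueness and Theorem \ref{RSthm} also hold backward in time. We take again $m=\lfloor\sigma\rfloor+1$.

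\medskip
\textbf{Step 1.} \emph{Continuation of regular solutions.}
Consider a regular solution on $[0,T)$, $T<\infty$, with values in a compact subset of $\bC$ and with $\int_0^TB<\infty$. We show that it extends as a regular solution beyond $T$.

By \eqref{Hm}, $U$ is bounded in $H^m$. Hence $\partial_tU$ is bounded in $H^{m-1}$, and $z'$ is bounded. So $\xi(t)$ converges in $\R^{12}\times H^{m-1/4}$ to a state $\xi_T\in\R^{12}\times H^m$ as $t\to T$. In particular the solution is classical on $[0,T]$. By Proposition \ref{lip}, $b_k(\xi(t))\to b_k(\xi_T)$ in $H^{3/4}$ for $k\le m-1$. Thus $\xi_T\in\bH^m$.

Theorem \ref{RSthm} gives regular solutions issued from $\xi_T$ on both sides of $T$. They form a single regular solution, since their time derivatives at $T$ are $\mathcal I_k(\xi_T)$ and $\zeta_k(\xi_T)$. By backward uniqueness, this solution extends the given one.

\medskip
\textbf{Step 2.} \emph{Uniform existence time.}
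Let $\Bc\subset\bE$ be bounded and let $\xi_0\in\Bc$. For $j\ge j_0$, let $\xi_j=(z_j,U_j)$ be the regular solution, maximal within the chart, whose initial state is given by Proposition \ref{reg}. Write $B_j=1+\|\nabla U_j\|_{L^\infty}$.

Suppose that, on an interval $[0,t]$, the solutions $\xi_j$ and $\xi_{j+1}$ take their values in a compact set $\Kc\subset\bC$, and that the integrals of $B_j$ and $B_{j+1}$ are at most $\Lambda$. Then \eqref{regest}, \eqref{Hm} and \eqref{L2} give, on this interval,
\begin{equation}\label{key}
2^{j\sigma}|z_{j+1}-z_j|+\|U_{j+1}-U_j\|_{(j)}+2^{j(\sigma-m)}(1+\|U_j\|_{H^m})\le C(\Kc,\Lambda)\,\eta_j .
\end{equation}
The envelope $\eta$ does not depend on $\Kc$ or $\Lambda$, and it is fixed from now on.

The states $\xi_j(0)$, for $\xi_0\in\Bc$ and $j\ge j_0$, form a set which is bounded in $\R^{12}\times C^1$ and relatively compact in $\bC$. For small $\varrho>0$, its closed $\varrho$-neighborhood in $\R^{12}\times C^{1/2}$ is contained in a compact set $\Kc\subset\bC$. Fix $J>j_0$. Assume that, for $j_0\le j\le J$, the solution $\xi_j$ exists on $[0,t]$ and
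\begin{equation}\label{boot}
\sup_{[0,t]}\|\xi_j-\xi_j(0)\|_{\R^{12}\times C^{1/2}}\le\varrho,\qquad\int_0^tB_j\le1 .
\end{equation}
We write $U_j=U_{j_0}+\sum_{i=j_0}^{j-1}(U_{i+1}-U_i)$. By \eqref{key} and \eqref{sum}, we have $B_j\le1+C\|U_j\|_E\le C_1$, where $C_1$ does not depend on $J$, $t$ or $\xi_0$. The equations then bound $\partial_t\xi_j$ in $\R^{12}\times C^0$. By interpolation between $C^0$ and $C^1$, the two quantities in \eqref{boot} are at most $C_2t^{1/2}$ and $C_1t$.

Choose $T>0$ with $C_2T^{1/2}\le\varrho/2$ and $C_1T\le1/2$. A continuity argument and Step 1 show that these solutions exist on $[0,T]$ and satisfy \eqref{boot} there. Since $J$ is arbitrary, \eqref{key} holds on $[0,T]$ for all $j\ge j_0$.

\medskip
\textbf{Step 3.} \emph{Convergence.}
By \eqref{key} and \eqref{sum}, $\xi_j$ converges in $C([0,T];\R^{12}\times E)$ to a limit $\xi$. Since $E\subset C^1$, this limit is a classical solution, and $\xi(0)=\xi_0$.

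By Proposition \ref{lip}, $\partial_t^kU_j=\mathcal I_k(\xi_j)$ and $b_k(\xi_j)$ converge in $C([0,T];H^{\sigma-k})$ for $k\le\sigma$. This gives the stated time regularity of $U$, and shows that $b_k(\xi)=0$ on $\Gamma$ for $k<\kappa$. The regularity of $(l,\omega)$ follows from \eqref{S} and the trace theorem.

If $\kappa$ is an integer, then $b_\kappa(\xi_j)\in C([0,T];H^1_0)$. By \eqref{key}, Proposition \ref{lip} and \eqref{P1}, the differences $f_j=b_\kappa(\xi_{j+1})-b_\kappa(\xi_j)$ satisfy
\[
2^{j/2}\|f_j\|_{L^2}+2^{-j/2}\|f_j\|_{H^1}\le C\eta_j,
\]
so that \eqref{hardy} applies. In all cases we conclude that $\xi\in C([0,T];\bE)$ and that
\begin{equation}\label{tail}
\sup_{[0,T]}\dist_\bE(\xi_j,\xi)\le C\,\|(\eta_i)_{i\ge j}\|_{\ell^r}.
\end{equation}
We denote by $T^*$ the maximal time of existence in the class of continuous curves in $\bE$. Step 6 will show that it is also the maximal time for classical solutions.

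\medskip
\textbf{Step 4.} \emph{Continuous dependence.}
Let $\xi_0^{(i)}\to\xi_0$ in $\Bc$, and let $\xi^{(i)}$ be the solutions on the interval $[0,T]$ of Step 2. The data and their limit form a compact set. Hence the right-hand side of \eqref{tail} tends to $0$ as $j\to\infty$, uniformly over these data.

For fixed $j$, the functions $U_j^{(i)}(t)$ are bounded in $H^m$ and the functions $b_\kappa(\xi_j^{(i)}(t))$ are bounded in $H^1_0$, uniformly in $i$ and $t$. These spaces embed compactly in $E$ and in the Banach space with norm $[\,\cdot\,]_r$, respectively. It follows that the sets $\{U^{(i)}(t)\}_{i,t}$ and $\{b_\kappa(\xi^{(i)}(t))\}_{i,t}$ are relatively compact for these two norms. On their closures, each of these norms is uniformly equivalent, as a distance, to the $L^2$ norm.

By \eqref{L2}, $\xi^{(i)}\to\xi$ in $C([0,T];\R^{12}\times L^2)$, and hence in $C([0,T];\R^{12}\times E)$. By Proposition \ref{lip}, $b_\kappa(\xi^{(i)})\to b_\kappa(\xi)$ in $L^2$, and hence for $[\,\cdot\,]_r$, uniformly in time.

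Every point of $\bE$ thus has a neighborhood on which the flow is defined and continuous for a fixed positive time. For any $T<T^*$, finitely many such neighborhoods cover the compact set $\xi([0,T])$. Assertion (ii) follows by iteration.

\medskip
\textbf{Step 5.} \emph{Distance to the wall.}
We work in the original variables. The argument is in the spirit of Starovoitov's analysis of collisions in viscous fluids \cite{St}. The function $\mathfrak d(t)=\dist(\Sc(t),\partial\Omega)$ is locally Lipschitz. Let $t$ be a point of differentiability, and let $y=h(t)+Q(t)x\in\partial\Sc(t)$ and $y'\in\partial\Omega$ realize the distance. The open segment between them lies in $\F(t)$, and $e=(y-y')/\mathfrak d(t)$ is normal to both surfaces. The function $\tau\mapsto|h(\tau)+Q(\tau)x-y'|-\mathfrak d(\tau)$ is nonnegative and vanishes at $t$. Hence, by \eqref{bc},
\[
\mathfrak d'(t)=(l+\omega\times(y-h))\cdot e=(u(t,y)-u(t,y'))\cdot e\ge-\|\nabla u(t)\|_{L^\infty}\,\mathfrak d(t).
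\]
This proves \eqref{gap}.

\medskip
\textbf{Step 6.} \emph{Continuation of rough solutions.}
Suppose that $T^*<\infty$, that $(p,s)$ stays in a compact subset of $\mathcal U$, and that the integral in \eqref{blow} is finite. We derive a contradiction.

Integrating \eqref{fluid} along particle paths shows that the physical velocity is bounded, and that $\|\nabla s(t)\|_{L^\infty}\le\|\nabla s(0)\|_{L^\infty}\exp\int_0^t\|\nabla u\|_{L^\infty}$. Since $\mathcal R(\Theta)\cdot\Theta=0$ and $p$ is bounded, \eqref{S} shows that $\Theta$ is bounded. Thus $q(t)$ has a limit as $t\to T^*$, and this limit is admissible by \eqref{gap}. We use the chart centered at it. After shifting the origin of time, the solution stays in this chart on $[0,T^*)$, and $\int_0^{T^*}B<\infty$. As $|z'|+\|\partial_tU\|_{C^0}\le CB$, the state $\xi(t)$ has a limit in $\bC$. The orbit is therefore relatively compact in $\bC$.

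Let $\|\cdot\|_*$ be the norm of $\R^{12}\times C^1$. For small $\varrho\in(0,1]$, the points within $\varrho$ of the orbit for this norm lie in a compact set $\Kc\subset\bC$. Put $\Lambda=T^*+\int_0^{T^*}B$. Let $\xi_j$ be the solutions of Step 2 for $\Bc=\{\xi(0)\}$. By \eqref{regest}, \eqref{key} and \eqref{interp}, there is a constant $C_*$ such that
\begin{equation}\label{chain}
\|\xi_{j+1}(t)-\xi_j(t)\|_*\le\gamma_j:=C_*2^{j(5/2-\sigma)}\eta_j
\end{equation}
at $t=0$, and also as long as both solutions remain within $\varrho$ of $\xi(t)$. In both cases of \eqref{spaces} the sequence $\gamma_j$ is summable. Choose $j_1\ge j_0$ with $\sum_{j\ge j_1}\gamma_j\le\varrho/4$.

Fix $T<T^*$. By \eqref{tail}, $\xi_J(0)\to\xi(0)$ in $\bE$. By Step 4, for all large $J$ the solution issued from $\xi_J(0)$ exists on $[0,T]$ and stays within $\varrho/4$ of $\xi$. By Step 1 and uniqueness, it is regular on $[0,T]$. We claim that, for $j_1\le j\le J$, the solution $\xi_j$ exists on $[0,T]$ and satisfies there
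\[
\|\xi_j-\xi\|_*\le\frac\varrho4+\sum_{i=j}^{J-1}\gamma_i\le\frac\varrho2 .
\]
This is true for $j=J$. If it is true for $j+1$, then by \eqref{chain} the bound for $j$ holds at $t=0$, and it persists as long as $\|\xi_j-\xi\|_*\le\varrho$. A continuity argument and Step 1 extend it to $[0,T]$. The claim follows by descending induction.

The index $j_1$ depends neither on $J$ nor on $T$. Hence \eqref{key} holds on all of $[0,T^*)$ for every $j\ge j_1$. By the argument of Step 3 and by uniqueness, $\xi([0,T^*))$ is then a bounded subset of $\bE$. Steps 2 and 3, applied at a time close to $T^*$, extend $\xi$ beyond $T^*$. This contradiction proves (iii).

Finally, a classical solution on a compact time interval satisfies neither alternative in (iii). Thus $T^*$ is also the maximal time for classical solutions, which completes the proof of (i). \qed

\section{Proof of Theorem \ref{ill}}\label{sec:ill}

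We use the following result on the incompressible Euler equations in $\R^3$. \emph{For $0<\sigma\le5/2$ and $\delta>0$, there are $T\in(0,\delta]$ and a solution $v$, which belongs to $C([0,T];H^k)$ for all $k$, such that}
\begin{equation}\label{inflation}
\|v(0)\|_{H^\sigma}<\delta,\qquad\|v(T)\|_{\dot H^\sigma}>1/\delta .
\end{equation}
For $\sigma<5/2$ this is \cite[Theorem 1.1]{Luo}. For $\sigma=5/2$ it is \cite[Theorem 1.2]{KJ}, combined with the conservation of the $L^2$ norm; the phenomenon goes back to \cite{BL}. In \cite{Luo,KJ} the initial vorticity is in $C_c^\infty$, which gives the stated regularity. Divergence free fields in $C_c^\infty$ are dense among divergence free fields in each $H^k$. By the stability of smooth solutions, we may therefore assume that $v(0)\in C_c^\infty$.

\medskip
\textbf{Step 1.} \emph{Low Mach number limit.}
We recall the argument of Klainerman and Majda \cite{KM}. Consider in $\R^3$ the system
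\begin{equation}\label{mach}
a(\partial_\tau+v^\varepsilon\cdot\nabla)\pi^\varepsilon+\varepsilon^{-1}\dv v^\varepsilon=0,\qquad
\rho(\partial_\tau+v^\varepsilon\cdot\nabla)v^\varepsilon+\varepsilon^{-1}\nabla\pi^\varepsilon=0,
\end{equation}
with initial value $(0,v(0))$, where $a$ and $\rho$ are evaluated at $(p_\circ+\varepsilon\pi^\varepsilon,s_\circ)$. It is symmetric hyperbolic. Its smooth solution persists as long as it stays bounded in $H^3$ and in a compact part of the hyperbolic region \cite[Chapter 2]{Majda}.

Let $\rho_\circ=\rho(p_\circ,s_\circ)$, and let $\Pi=\rho_\circ(-\Delta)^{-1}\sum_{i,j}\partial_i\partial_j(v_iv_j)$ be the pressure of $v$. It belongs to $C^1([0,T];H^k)$ for all $k$. Put $A=\diag(a,\rho I)$ and $\mathcal L(\pi,v)=(\dv v,\nabla\pi)$. Then $W=(\pi^\varepsilon-\varepsilon\Pi,v^\varepsilon-v)$ solves
\[
(\partial_\tau+v^\varepsilon\cdot\nabla)W+\varepsilon^{-1}A^{-1}\mathcal LW=
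\begin{pmatrix}-\varepsilon(\partial_\tau+v^\varepsilon\cdot\nabla)\Pi\\
-(v^\varepsilon-v)\cdot\nabla v+(\rho_\circ^{-1}-\rho^{-1})\nabla\Pi\end{pmatrix}.
\]
Let $\varepsilon$ be small. As long as $\|W\|_{H^3}\le1$, the right-hand side is bounded in $H^3$ by $C(\varepsilon+\|W\|_{H^3})$. Moreover $\|\nabla A^{-1}\|_{H^2}\le C\varepsilon$, and $(\partial_\tau+v^\varepsilon\cdot\nabla)A$ is bounded by \eqref{mach}.

We apply $\partial_x^\alpha$, $|\alpha|\le3$, and take the $L^2$ product with $A\partial_x^\alpha W$. The singular term vanishes since $\mathcal L$ is skew-adjoint, and the commutators are bounded in $L^2$ by $C\|W\|_{H^3}$. Hence $y=\sum_{|\alpha|\le3}\int A\partial_x^\alpha W\cdot\partial_x^\alpha W$ satisfies $y'\le C(y+\varepsilon^2)$ and $y(0)\le C\varepsilon^2$. For small $\varepsilon$ the solution therefore exists on $[0,T]$, and $\|v^\varepsilon-v\|_{H^3}\le C\varepsilon$ there.

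\medskip
\textbf{Step 2.} \emph{Rescaling.}
Fix a closed ball $\mathcal O\subset\F(q_0)$ with center $y_0$. For small $\ell>0$ put $\varepsilon=\ell^{\sigma-3/2}$, which tends to $0$ with $\ell$. The functions
\[
(p,u)(t,y)=(p_\circ,0)+\varepsilon\,(\pi^\varepsilon,v^\varepsilon)\Big(\frac{\varepsilon t}\ell,\frac{y-y_0}\ell\Big),\qquad s=s_\circ,
\]
solve \eqref{fluid} in $\R^3$ up to the time $t_\ell=\ell^{5/2-\sigma}T\le\delta$. They satisfy
\[
\|u(t)\|_{\dot H^\sigma}=\|v^\varepsilon(\varepsilon t/\ell)\|_{\dot H^\sigma},\qquad
\|u(0)\|_{L^2}=\ell^\sigma\|v(0)\|_{L^2}.
\]
By \eqref{inflation} and Step 1, for small $\ell$ we have $\|u(0)\|_{H^\sigma}\le\delta$ and $\|u(t_\ell)\|_{\dot H^\sigma}\ge1/\delta$.

By the finite speed of propagation \cite{Sideris}, $(p,u)=(p_\circ,0)$ for $|y-y_0|\ge C\ell+c(p_\circ,s_\circ)t$. If $\delta$ and then $\ell$ are small, the perturbation stays in $\mathcal O$. A constant pressure exerts neither force nor torque. With the body at rest, we thus obtain a smooth solution of \eqref{fluid}--\eqref{bc} on $[0,t_\ell]$. The norms of $H^\sigma(\R^3)$ and $H^\sigma(\F(q_0))$ are equivalent on functions supported in $\mathcal O$, and $\delta$ is arbitrary. The theorem follows. \qed

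\appendix
\section{Useful estimates}\label{app}

\begin{prop}\label{moser}
Let $m\ge3$ be an integer and let $\Kc\subset\bC$ be compact. For $(z,U)\in\Kc$ with $U\in H^m$, put $B=1+\|\nabla U\|_{L^\infty}$ and $\Hc=1+\|U\|_{H^m}$. With constants depending on $P$ and $\Kc$, we have
\begin{align}
\|P\|_{L^2}&\le C\Hc&&\text{if }P\in\Pc(m,m),\label{P1}\\
\|P\|_{L^2}&\le CB\Hc&&\text{if }P\in\Pc(m+1,m),\label{P2}\\
\|P\|_{L^2}&\le\mu\Hc+C_\mu\quad\text{for all }\mu>0&&\text{if }P\in\Pc(m,m-1).\label{P3}
\end{align}
In each case $P\in L^2$ depends continuously on the state in $\R^{12}\times H^m$.
\end{prop}

\begin{proof}
Let $P$ be a monomial whose derivative factors, including those under the integrals, have orders $k_1,\dots,k_N$. Since $\F$ is bounded, H\"older's inequality gives
\begin{equation}\label{holder}
\|P\|_{L^2}\le C\prod_i\|\nabla^{k_i}U\|_{L^{2/\theta_i}}\qquad\text{if }\theta_i\ge0,\ \sum_i\theta_i\le1 .
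\end{equation}
For $1\le k\le m$, the Gagliardo--Nirenberg inequalities for $U$ and for $\nabla U$ read
\begin{equation}\label{GN}
\|\nabla^kU\|_{L^{2m/k}}\le C\|U\|_{L^\infty}^{1-\frac km}\|U\|_{H^m}^{\frac km},\qquad
\|\nabla^kU\|_{L^{2(m-1)/(k-1)}}\le CB^{\frac{m-k}{m-1}}\Hc^{\frac{k-1}{m-1}} .
\end{equation}
The choice $\theta_i=k_i/m$ proves \eqref{P1}.

For \eqref{P2} we may assume that $\sum k_i=m+1$, so that $N\ge2$. For $\tau\in[0,1]$ let
\[
\theta_i=(1-\tau)\frac{k_i}m+\tau\frac{k_i-1}{m-1},\qquad\beta_i=\tau\frac{m-k_i}{m-1}.
\]
Interpolating between the two bounds in \eqref{GN} gives $\|\nabla^{k_i}U\|_{L^{2/\theta_i}}\le CB^{\beta_i}\Hc^{\theta_i}$. The sum $\sum\theta_i$ exceeds $1$ at $\tau=0$ and is at most $1$ at $\tau=1$. We choose $\tau$ so that it equals $1$. Since $k_i=m\theta_i+\beta_i$, we then have $\sum\beta_i=1$, and \eqref{P2} follows. The same exponents give the continuity of $P$.

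For \eqref{P3}, let $\varepsilon>0$. By compactness, there are finitely many smooth functions such that each $U$ under consideration is within $\varepsilon$ of one of them, say $V$, in $C^0$. We apply the first inequality in \eqref{GN} to $U-V$. For $1\le k\le m-1$ this gives
\[
\|\nabla^kU\|_{L^{2m/k}}\le C\varepsilon^{1-k/m}(\Hc+C_\varepsilon)^{k/m}+C_\varepsilon .
\]
For any $\mu>0$ and small enough $\varepsilon$, the right-hand side is at most $(\mu\Hc+C_\mu)^{k/m}$ with $C_\mu\ge1$. We conclude by \eqref{holder} with $\theta_i=k_i/m$.
\end{proof}

\begin{prop}\label{lip}
Let $\sigma'>3/2$, $0\le k\le\tau\le\sigma'$ and $P\in\Pc(k,k)$. Consider states for which $U$ is bounded in $H^{\sigma'}$, and for which $z$ and the values of $U$ lie in fixed compact subsets of $\mathcal N\times\R^6$ and $\mathcal V$. Then $P$ is bounded in $H^{\sigma'-k}$, and
\[
\|P(z,U)-P(\tilde z,\tilde U)\|_{H^{\tau-k}}\le C\big(|z-\tilde z|+\|U-\tilde U\|_{H^\tau}\big).
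\]
\end{prop}

\begin{proof}
Since $\sigma'>3/2$, multiplication is continuous from $H^\theta\times H^{\sigma'-i}$ to $H^{\theta-i}$ whenever $0\le i\le\theta\le\sigma'$. Consider first a local monomial. After a cut-off, its coefficient $f$ is defined for all values of $(z,U)$. Then $f(x,z,U)$ is bounded in $H^{\sigma'}$. Moreover, $f(x,z,U)-f(x,\tilde z,\tilde U)$ is the product of $(z-\tilde z,U-\tilde U)$ with a function which is bounded in $H^{\sigma'}$.

We expand the difference of the two products, so that each term contains exactly one difference. This factor is controlled in $H^{\tau-i}$, where $i$ is its order. Multiplying it by the other factors, one at a time, gives the estimate in $H^{\tau-k}$. The bound in $H^{\sigma'-k}$ is obtained in the same way. In particular, the integral of a local monomial of weight at most $k$ is bounded and satisfies the same Lipschitz estimate. The general case follows.
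\end{proof}

\begin{prop}\label{dyadic}
With the notation of Section \ref{sec:reg}, for $0\le\tau\le m$ and $k\in\{0,1\}$,
\begin{gather}
\|f\|_{H^\tau}\le C2^{j(\tau-\sigma)}\|f\|_{(j)},\qquad
\|f\|_{C^k}\le C2^{j(k+3/2-\sigma)}\|f\|_{(j)},\label{interp}\\
\Big\|\sum_jf_j\Big\|_E\le C\big\|(\|f_j\|_{(j)})_j\big\|_{\ell^r}.\label{sum}
\end{gather}
If $f_j\in H^1_0(\F)$, then
\begin{equation}\label{hardy}
\Big[\sum_jf_j\Big]_r\le C\big\|(2^{j/2}\|f_j\|_{L^2}+2^{-j/2}\|f_j\|_{H^1})_j\big\|_{\ell^r}.
\end{equation}
Bounded subsets of $H^1_0(\F)$ are relatively compact for the norm $[\,\cdot\,]_r$.
\end{prop}

\begin{proof}
The first bound in \eqref{interp} is interpolation between $L^2$ and $H^m$. Next, we have
\[
2^{i\sigma}\|\Delta_i\Ext f\|_{L^2}\le C\min\big(2^{(i-j)\sigma},2^{(j-i)(m-\sigma)}\big)\|f\|_{(j)} .
\]
Bernstein's inequality then gives the second bound in \eqref{interp}, because $m>5/2$. Young's inequality for series gives \eqref{sum}.

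For $f\in H^1_0$, Hardy's inequality gives $\|f\|_{L^2(\{d<2^{-i}\})}\le C2^{-i}\|f\|_{H^1}$. Hence
\[
2^{i/2}\|f\|_{L^2(\{d<2^{-i}\})}\le C2^{-|i-j|/2}\big(2^{j/2}\|f\|_{L^2}+2^{-j/2}\|f\|_{H^1}\big),
\]
and \eqref{hardy} follows from Young's inequality. In particular $[f]_r\le C(2^{j/2}\|f\|_{L^2}+2^{-j/2}\|f\|_{H^1})$ for every $j\geq 0$. Together with Rellich's theorem, this proves the last assertion.
\end{proof}

\begin{prop}\label{lift}
Let $0\le k\le m-1$, $j\ge0$ and $g\in H^{m-k-1/2}(\Gamma)$. There is $\psi\in H^m(\F)$ with $\partial_\nu^i\psi=0$ on $\Gamma$ for $i<k$, with $\partial_\nu^k\psi=g$ on $\Gamma$, and with
\[
2^{jm}\|\psi\|_{L^2}+\|\psi\|_{H^m}\le C\big(2^{j(m-k-1/2)}\|g\|_{L^2(\Gamma)}+\|g\|_{H^{m-k-1/2}(\Gamma)}\big),
\]
where $C$ does not depend on $j$ or $g$.
\end{prop}

\begin{proof}
By a partition of unity on $\Gamma$, normal coordinates and cut-offs, it suffices to treat the half-space $\{x_3>0\}$, with $\partial_\nu=-\partial_3$. Let $\theta\in\R^2$ be the tangential Fourier variable and let $\langle\theta\rangle_j=(4^j+|\theta|^2)^{1/2}$. Set
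\[
\hat\psi(\theta,x_3)=\frac{(-x_3)^k}{k!}\,e^{-x_3\langle\theta\rangle_j}\,\hat g(\theta).
\]
This function has the required traces. For $0\le i\le m$,
\[
\int_0^\infty\langle\theta\rangle_j^{2(m-i)}|\partial_3^i\hat\psi|^2\,dx_3\le C\langle\theta\rangle_j^{2m-2k-1}|\hat g(\theta)|^2 .
\]
Integration in $\theta$ gives the estimate.
\end{proof}

\end{document}
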